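\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\fgc}{\mathrm{FGC}}
\newcommand{\fvc}{\mathrm{FVC}}
\newcommand{\vcss}{k\text{-}\mathrm{VCSS}}
\newcommand{\mrc}{k\text{-}\mathrm{MRC}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\title[Hardness of Uniform and Flexible Vertex Connectivity]{Hardness of Approximation for Uniform and Flexible Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three lower bounds for the design of spanning networks that survive vertex failures.

Let $\eps>0$, and let $k$ be any constant that is large enough in terms of $\eps$. We show that the minimum-cost $k$-vertex-connected spanning subgraph problem is NP-hard to approximate within $1+1/e-\eps$, where $1+1/e>1.367$. The bound also holds for the rooted and directed versions, and for raising the connectivity by one with unit-cost edges. To our knowledge, only APX-hardness was known.

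A standard way to obtain a $2$-approximation is to bidirect every edge and solve a rooted directed problem exactly. This is how Boyd, Cheriyan, Haddadan and Ibrahimpur obtain their $2$-approximation for Flexible Graph Connectivity. We show that the method is optimal for rooted $k$-vertex-connectivity in mixed graphs: it gives a factor of $2$, and a factor of $2-\eps$ is NP-hard.

Finally, consider $(p,q)$-Flexible Graph Connectivity with unsafe vertices in place of unsafe edges. The edge version has an $O(\log n)$-approximation. We show that, for every fixed $p\ge2$, the vertex version is as hard as Directed Steiner Forest. Hence it has no $2^{\log^{1-\eps}n}$-approximation unless NP has quasi-polynomial-time algorithms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In survivable network design one looks for a cheap subgraph that stays connected when some of its parts fail. Adjiashvili, Hommelsheim and M\"uhlenthaler \cite{AHM} proposed \emph{Flexible Graph Connectivity} ($\fgc$), in which only the edges marked as unsafe can fail. Boyd, Cheriyan, Haddadan and Ibrahimpur \cite{BCHI} gave a $2$-approximation for $\fgc$. They also studied $(p,q)$-$\fgc$, which asks for $p$-edge-connectivity after the failure of any $q$ unsafe edges, and gave an $O(q\log n)$-approximation. Ibrahimpur and V\'egh \cite{IV} improved the latter factor to $O(\log n)$.

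The $2$-approximation of \cite{BCHI} follows Khuller and Vishkin \cite{KV}. Each edge is replaced by opposite arcs, and a cheapest rooted subdigraph is computed exactly. The factor of two arises because an edge may be paid for in both directions. Whether this loss can be avoided is a long-standing question; see \cite{HK} for recent progress on edge costs of bounded ratio. Little is known in the other direction, since the lower bounds for these spanning problems are close to one.

The same gap appears for vertex failures. In the \emph{$k$-vertex-connected spanning subgraph} problem, denoted $\vcss$, we are given a graph $G=(V,E)$ with nonnegative edge costs, and we seek a cheapest $F\subseteq E$ such that $(V,F)$ is $k$-vertex-connected. In \emph{rooted} $\vcss$ we only require $k$ internally vertex-disjoint paths from a given root $r$ to every other vertex. Bidirecting gives a $2$-approximation for the rooted problem \cite{FT,KR}. For $\vcss$, Cheriyan and V\'egh \cite{CV} obtained a factor of $6$ and Nutov \cite{Nut} a factor of $4+\eps$, both for $n=|V|$ large in terms of $k$. Belgi and Nutov \cite{BN} recently obtained a factor of $23$ for all $n$ and $k$, and a factor of $12$ for digraphs.

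Kortsarz, Krauthgamer and Lee \cite{KKL} proved APX-hardness for vertex-connectivity augmentation, and hence for $\vcss$. We know of no stronger lower bound. Much larger bounds hold when only some pairs of vertices have to be connected \cite{KKL,CCK,LN}. Those reductions rely on vertices that have no requirement of their own, and a spanning problem has no such vertices.

Hyatt-Denesik, Jabal Ameli and Sanit\`a \cite{HJS} studied \emph{Flexible Vertex Connectivity} ($\fvc$), where vertices rather than edges are marked as safe or unsafe. We extend their model in the way that \cite{BCHI} extends $\fgc$. An edge-set $F$ is feasible for $(p,q)$-$\fvc$ if $(V,F)$ is $p$-vertex-connected after the removal of any set of at most $q$ unsafe vertices. Thus $\fvc$ is the case $p=q=1$, and $\vcss$ is the case $(p,q)=(1,k-1)$ with all vertices unsafe.

We call an edge or arc of cost zero \emph{free}, and we assume that every solution contains all the free ones. The other edges are called \emph{links}. We write $[m]$ for $\{1,\dots,m\}$.

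\subsection*{Our contributions:}
Our main result is a lower bound for $\vcss$ that is far from one.

\begin{theorem}\label{thm:vcss}
For every $\eps>0$ there is a $k_0$ such that, for every fixed $k\ge k_0$, it is NP-hard to approximate $\vcss$ within a factor of $1+1/e-\eps$. This holds even if the free edges form a $(k-1)$-vertex-connected spanning subgraph and every link has cost one. The same bound holds for rooted $\vcss$ and for $\vcss$ in digraphs.
\end{theorem}

The proof uses the two ends of a link for different purposes. One end lies in a small clique. The separators around this clique force a solution to buy one of several long lists of links \emph{in full}. The other end is a vertex that needs just one more neighbor. A cheap solution must therefore choose lists that cover these vertices without waste, and this is a maximum coverage problem.

In Section~\ref{sec:mixed} we place such a clique at both ends of every link. This becomes possible when the free connections are directed. An instance of \emph{mixed rooted connectivity}, denoted $\mrc$, consists of a vertex-set $V$, a root $r\in V$, a set of free arcs, and a set of undirected links with nonnegative costs. The goal is to buy a cheapest set of links so that every $v\ne r$ is reached from $r$ by $k$ internally vertex-disjoint paths. A path may use a link in either direction. Bidirecting still gives a factor of two, and here no polynomial-time algorithm does better unless P$=$NP.

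\begin{theorem}\label{thm:mixed}
There is a $2$-approximation algorithm for $\mrc$. For every $\eps>0$ there is a $k_0$ such that, for every fixed $k\ge k_0$, it is NP-hard to approximate $\mrc$ within a factor of $2-\eps$, even if every link has cost one.
\end{theorem}

In Section~\ref{sec:fvc} we show that the guarantees of \cite{BCHI,IV} do not extend to unsafe vertices. Already for $p=2$, the distinction between safe and unsafe vertices lets a spanning problem express an arbitrary list of directed demands.

\begin{theorem}\label{thm:fvc}
For every fixed $p\ge2$, Directed Steiner Forest has a polynomial-time cost-preserving reduction to $(p,q)$-$\fvc$, with $q$ part of the input. Hence, for every $\eps>0$, there is no $2^{\log^{1-\eps}n}$-approximation algorithm for $(p,q)$-$\fvc$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$.
\end{theorem}

The reductions build on known ideas. The use of free edges to place chosen vertices in every relevant separator is the padding technique of \cite{KKL}. The encoding of a directed cut by two cliques and a matching is due to Lando and Nutov \cite{LN}. Lemma~\ref{lem:cover} is a variant of Feige's theorem on maximum coverage \cite{Fei}, and its proof uses his partition systems and an agreement argument as in \cite{Mos}. What is new is the way the gadgets make \emph{every} vertex $k$-connected, together with the disjointness property in Lemma~\ref{lem:cover} that this requires.

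Two questions are not settled here. We do not determine the threshold for rooted $\vcss$ in undirected graphs, which lies between $1+1/e$ and $2$. We also prove no new bound for $\fgc$ or for any other problem with edge failures.

Section~\ref{sec:vcss} proves Theorem~\ref{thm:vcss}, Section~\ref{sec:mixed} proves Theorem~\ref{thm:mixed}, and Section~\ref{sec:fvc} proves Theorem~\ref{thm:fvc}.

\section{A $(1+1/e-\eps)$-Hardness Result for $\vcss$}\label{sec:vcss}

We first derive a structured form of maximum coverage from Label Cover. We then reduce it to $\vcss$.

\begin{definition}[Label Cover]
An instance consists of a bipartite graph $(U,W,R)$ with edge-set $R$, finite sets $\Sigma$ and $\Gamma$, and a map $\pi_f:\Sigma\to\Gamma$ for each $f\in R$. A labeling gives each $u\in U$ a label $\sigma_u\in\Sigma$ and each $w\in W$ a label $\tau_w\in\Gamma$. It satisfies the edge $f=uw$ if $\pi_f(\sigma_u)=\tau_w$. The value of the instance is the largest fraction of edges that a labeling satisfies.
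\end{definition}

\begin{proposition}[\cite{ALMSS,Raz}; see \cite{Fei} for regularity]\label{pro:lc}
For every $\eta>0$ there are positive integers $d_U,d_W$ and finite sets $\Sigma,\Gamma$ with the following property. Given a Label Cover instance over $\Sigma,\Gamma$ in which all vertices of $U$ have degree $d_U$ and all vertices of $W$ have degree $d_W$, it is NP-hard to distinguish value $1$ from value at most $\eta$.
\end{proposition}

\begin{definition}[Grouped set system]\label{def:system}
An $(N,L,M)$-system consists of a ground set $Z$, a set $I$ of groups, and sets $S_{i,\sigma}\subseteq Z$ for $i\in I$ and $\sigma\in[N]$, such that:
\begin{enumerate}
\item[(i)] every set has size $L$, and $|Z|=L\,|I|$;
\item[(ii)] every element lies in at most $M$ sets;
\item[(iii)] for each $i$, the sets $S_{i,1},\dots,S_{i,N}$ are pairwise disjoint.
\end{enumerate}
A selection picks one set from each group.
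\end{definition}

\begin{lemma}\label{lem:cover}
For every $\eps\in(0,1/e)$ there are constants $N,L,M$ such that it is NP-hard to distinguish the following two cases for an $(N,L,M)$-system.
\begin{description}
\item[Yes] Some selection covers $Z$.
\item[No] Every selection leaves at least $(1/e-\eps)|Z|$ elements uncovered.
\end{description}
\end{lemma}

\begin{proof}
Let $D:=\lceil1/\eps\rceil$ and $\eta:=\eps/(2D^2)$, and take an instance from Proposition~\ref{pro:lc}. Let $N:=|\Sigma|$, identify $\Sigma$ with $[N]$, and let $T:=DN$. The set of groups is $I:=U\times[T]$. An element of $Z$ is a tuple $(w,f_1,\dots,f_D,\zeta,\alpha)$, where
\begin{itemize}
\item $w\in W$, and $f_j=u_jw$ is an edge at $w$ for each $j\in[D]$ (repetitions are allowed);
\item $\zeta$ is a map from $\Gamma$ to $[D]$;
\item $\alpha$ is a bijection from $[D]\times\Sigma$ to $[T]$.
\end{itemize}
This element belongs to $S_{(u,a),\sigma}$ if there is a $j\in[D]$ with
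\[
u_j=u,\qquad \alpha(j,\sigma)=a,\qquad \zeta(\pi_{f_j}(\sigma))=j.
\]

For a given element, $a$ determines $(j,\sigma)$, and hence also $u$. This gives (iii), and it gives (ii) with $M:=T$. To find the size of a set, fix $j$ and count the choices of the edges, of $\zeta$ and of $\alpha$. Summing over $j$, every set has size
\[
L:=D\cdot d_U\,d_W^{\,D-1}\cdot D^{|\Gamma|-1}\cdot(T-1)!.
\]
Since $|W|d_W=|U|d_U$, we have $|Z|=|W|\,d_W^{\,D}D^{|\Gamma|}\,T!=L\,|I|$. So (i) holds, and the system has polynomial size.

Suppose that a labeling satisfies every edge. Select $S_{(u,a),\sigma_u}$ from each group $(u,a)$. Given an element, let $j:=\zeta(\tau_w)$, $u:=u_j$ and $a:=\alpha(j,\sigma_u)$. Then $\pi_{f_j}(\sigma_u)=\tau_w$, so the element lies in $S_{(u,a),\sigma_u}$. Thus the selection covers $Z$.

Now suppose that the value is at most $\eta$. Consider a selection, given as a map $\varphi:U\times[T]\to\Sigma$. Let $\mu_u(\sigma)$ be the fraction of the indices $a\in[T]$ with $\varphi(u,a)=\sigma$, so that $\mu_u$ is a distribution on $\Sigma$. Pick an element of $Z$ uniformly at random. Call a pair $(j,\sigma)$ \emph{active} if $\varphi(u_j,\alpha(j,\sigma))=\sigma$, and let $A$ be the number of active pairs. The set of active pairs does not depend on $\zeta$. Each $\alpha(j,\sigma)$ is uniform in $[T]$, so $\mathbb E[A]=D$. The element is covered if and only if $\zeta(\pi_{f_j}(\sigma))=j$ for some active pair $(j,\sigma)$.

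A \emph{clash} consists of two active pairs $(j,\sigma)$ and $(j',\sigma')$ with $j\ne j'$ and $\pi_{f_j}(\sigma)=\pi_{f_{j'}}(\sigma')$. Fix everything except $\zeta$, and suppose that there is no clash. Then the element is uncovered provided that $\zeta$ avoids one specified value at each of at most $A$ points of $\Gamma$. This has probability at least $(1-1/D)^A$. By Jensen's inequality,
\begin{equation}\label{eq:uncovered}
\Pr[\text{uncovered}]\ \ge\ \mathbb E\bigl[(1-1/D)^A\bigr]-\Pr[\text{clash}]\ \ge\ (1-1/D)^D-\Pr[\text{clash}].
\end{equation}

To bound the last term, pick $w\in W$ uniformly and pick two independent uniform edges $f=uw$ and $f'=u'w$ at $w$. Draw $\sigma\sim\mu_u$ and $\sigma'\sim\mu_{u'}$ independently, and let $\rho$ be the probability that $\pi_f(\sigma)=\pi_{f'}(\sigma')$. Consider the random labeling in which each $u$ draws its label from $\mu_u$, and each $w$ takes the label $\pi_{f'}(\sigma')$ for a fresh choice of $f'$ and $\sigma'$ as above. By regularity, it satisfies a $\rho$ fraction of the edges in expectation. Hence $\rho\le\eta$.

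For $j\ne j'$, the pair $(\alpha(j,\sigma),\alpha(j',\sigma'))$ is uniform over the ordered pairs of distinct indices. So, given $w$ and the edges, $(j,\sigma)$ and $(j',\sigma')$ are both active with probability at most
\[
\frac{T}{T-1}\,\mu_{u_j}(\sigma)\,\mu_{u_{j'}}(\sigma')\ \le\ 2\,\mu_{u_j}(\sigma)\,\mu_{u_{j'}}(\sigma').
\]
Sum this over all $\sigma,\sigma'$ with $\pi_{f_j}(\sigma)=\pi_{f_{j'}}(\sigma')$, average over $w$ and the edges, and sum over the pairs $\{j,j'\}$. This gives $\Pr[\text{clash}]\le\binom D2\cdot2\rho\le\eps/2$. Finally, $(1-1/D)^D\ge(1-1/D)/e\ge1/e-\eps/2$. The lemma follows from \eqref{eq:uncovered}.
\end{proof}

\subsection*{Description of the reduction to $\vcss$:}
Take an $(N,L,M)$-system from Lemma~\ref{lem:cover}. We may assume that every element lies in some set, since otherwise we are visibly not in the Yes case. List the elements of $S_{i,\sigma}$ in any order as $z(i,\sigma,1),\dots,z(i,\sigma,L)$. Let $m:=N(L-1)$, and fix any integer
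\[
k\ \ge\ k_0:=2\max(m,M)+2.
\]

Each element $z\in Z$ is a vertex. For each group $i$ we create a set $K_i$ of $m+1$ vertices. It consists of a vertex $t_i$ and of vertices $h(i,\sigma,j)$ for $\sigma\in[N]$ and $2\le j\le L$. We also write $h(i,\sigma,1):=t_i$ for every $\sigma$. The sets $K_i$ and the singletons $\{z\}$ are called the \emph{parts}. The free edges and the remaining vertices are as follows.
\begin{itemize}
\item Each $K_i$ is a clique.
\item For $1\le j<L$, the vertex $h(i,\sigma,j+1)$ is joined to $z(i,\sigma,j)$. We call this a \emph{guard edge}. Let $g(z)\le M$ be the number of guard edges at $z$.
\item Each part has its own set of new vertices, called its \emph{pad}, and every vertex of the part is joined to every vertex of the pad. The pad of $K_i$ has $k-1-m$ vertices, and the pad of $\{z\}$ has $k-1-g(z)$ vertices.
\item All the pads, together with one more vertex $r$, form a single clique $P$.
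\end{itemize}
Let $H$ be the graph of free edges. For all $i$, $\sigma$ and $1\le j\le L$ there is a link of cost one,
\[
\ell(i,\sigma,j):=h(i,\sigma,j)\,z(i,\sigma,j).
\]
The $L$ links that share the same $i$ and $\sigma$ form a \emph{row} of group $i$.

By the choice of $k$, every pad has at least $k/2$ vertices, and so $|P|\ge k+1$. By Definition~\ref{def:system}(iii), an element has at most one link and at most one guard edge into any given $K_i$. If it has both, they end at different vertices. In particular, the graph is simple.

For a set $J$ of links and a vertex-set $S$, let $N_J(S)$ be the set of vertices outside $S$ that have a neighbor in $S$ in the graph $H+J$. Thus $N_\emptyset(S)$ is the neighborhood of $S$ in $H$.

\begin{proposition}\label{pro:cut}
Let $J$ be a set of links, and let $\kappa\le k$. The following are equivalent.
\begin{enumerate}
\item[(a)] $H+J$ is $\kappa$-vertex-connected.
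\item[(b)] $H+J$ has $\kappa$ internally vertex-disjoint paths from $r$ to every other vertex.
\item[(c)] $|N_J(S)|\ge\kappa$ for every nonempty $S\subseteq V\setminus P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Menger's theorem shows that (a) implies (b). All neighbors of $r$ lie in $P$. So, for a nonempty $S\subseteq V\setminus P$, the set $N_J(S)$ does not contain $r$ and separates $r$ from $S$. Hence (b) implies (c).

Suppose that (a) fails, and let $C$ be a separator with $|C|<\kappa$. The clique $P\setminus C$ lies in one component of $(H+J)-C$. Any other component $S$ is disjoint from $P$ and has $N_J(S)\subseteq C$. So (c) fails.
\end{proof}

\begin{claim}\label{clm:count}
Let $S\subseteq V\setminus P$ be nonempty. If $S$ is a single element of $Z$, or if $t_i\in S\subseteq K_i$ for some $i$, then $|N_\emptyset(S)|=k-1$. In every other case $|N_\emptyset(S)|\ge k$.
\end{claim}
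\begin{proof}
If $S$ meets two parts, then $N_\emptyset(S)$ contains two disjoint pads, and so it has at least $k$ vertices. If $S=\{z\}$, then $N_\emptyset(S)$ consists of the pad of $\{z\}$ and $g(z)$ further vertices, so it has size $k-1$.

Let $S\subseteq K_i$. Then $N_\emptyset(S)$ consists of the pad of $K_i$, the set $K_i\setminus S$, and the far end of one guard edge for each vertex of $S\setminus\{t_i\}$. These far ends are distinct, by Definition~\ref{def:system}(iii). Hence
\[
|N_\emptyset(S)|=(k-1-m)+(m+1-|S|)+|S\setminus\{t_i\}|.
\]
This equals $k-1$ if $t_i\in S$, and it equals $k$ otherwise.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:rows}
The graph $H+J$ is $k$-vertex-connected if and only if
\begin{enumerate}
\item[(1)] every element of $Z$ is an end-vertex of a link in $J$, and
\item[(2)] for every group $i$, the set $J$ contains an entire row of group $i$.
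\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{pro:cut} and Claim~\ref{clm:count}, $H+J$ is $k$-vertex-connected if and only if $J$ gives a new neighbor to each set $\{z\}$ and to each set $S$ with $t_i\in S\subseteq K_i$. Any link at $z$ gives $z$ a new neighbor. So the first requirement is (1).

Fix a group $i$ and a set $S$ with $t_i\in S\subseteq K_i$. The element $z(i,\sigma,j)$ belongs to $N_\emptyset(S)$ exactly when $j<L$ and $h(i,\sigma,j+1)\in S$. Hence the link $\ell(i,\sigma,j)$ gives $S$ a new neighbor if and only if
\begin{equation}\label{eq:useful}
h(i,\sigma,j)\in S,\quad\text{and}\quad j=L\ \text{ or }\ h(i,\sigma,j+1)\notin S.
\end{equation}

Suppose that $J$ contains the row with index $\sigma$. Let $j$ be the largest index with $h(i,\sigma,j)\in S$; it exists because $h(i,\sigma,1)=t_i\in S$. Then \eqref{eq:useful} holds, so $J$ gives $S$ a new neighbor.

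Conversely, suppose that for every $\sigma$ there is an index $j_\sigma$ with $\ell(i,\sigma,j_\sigma)\notin J$. Consider the set
\[
S:=\{h(i,\sigma,j):\sigma\in[N],\ 1\le j\le j_\sigma\}.
\]
The only links that satisfy \eqref{eq:useful} for this set are the links $\ell(i,\sigma,j_\sigma)$, and none of them is in $J$. So $J$ gives $S$ no new neighbor.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:vcss}}
We may assume that $\eps<1/e$. Apply the reduction to a system given by Lemma~\ref{lem:cover} with $\eps/2$ in place of $\eps$. By Proposition~\ref{pro:cut} and Claim~\ref{clm:count}, $H$ is $(k-1)$-vertex-connected. By Lemma~\ref{lem:rows}, the set of all links is feasible.

In the Yes case, buy the rows that correspond to a selection covering $Z$. By Lemma~\ref{lem:rows}, this is a feasible solution, and its cost is $L|I|=|Z|$.

In the No case, let $J$ be feasible, and fix one row contained in $J$ for each group. These rows contain $|Z|$ links in total, and they define a selection. Every element that the selection leaves uncovered is an end-vertex of a link of $J$ outside these rows. Different elements need different links. Hence $|J|\ge(1+1/e-\eps/2)|Z|$. A $(1+1/e-\eps)$-approximation algorithm would therefore distinguish the two cases.

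By Proposition~\ref{pro:cut}, the rooted problem with root $r$ has the same feasible solutions, so the bound holds for it too.

For digraphs, replace each edge of $H$ by two opposite free arcs. Add free arcs from every vertex of every $K_i$ to all of $P$, and from all of $P$ to every element of $Z$. Direct each link from $Z$ to $K_i$. If fewer than $k$ vertices are deleted, what remains of $P$ is nonempty and strongly connected. So, as in Proposition~\ref{pro:cut}, the digraph is $k$-vertex-connected if and only if every nonempty $S\subseteq V\setminus P$ has at least $k$ in-neighbors and at least $k$ out-neighbors.

If $S$ meets $Z$, then all vertices of $P$ are in-neighbors of $S$. Otherwise its in-neighbors are exactly $N_J(S)$. If $S$ meets some $K_i$, then all vertices of $P$ are out-neighbors of $S$. Otherwise its out-neighbors are exactly $N_J(S)$. Every set with $|N_\emptyset(S)|<k$ lies within one part, by Claim~\ref{clm:count}. So the feasible solutions are again those of Lemma~\ref{lem:rows}.
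\end{proofof}

\noindent\textbf{Remarks}: The reduction depends on the fact that a link is useless for a set $S$ once its far end already lies in the separator around $S$. This is what lets $S$ grow along a row and leave the earlier links behind. An edge cut has no vertices on its boundary, so the construction does not carry over to edge connectivity.

\section{A Tight Factor of Two for Mixed Rooted Connectivity}\label{sec:mixed}

In this section we prove Theorem~\ref{thm:mixed}. The algorithm is the standard one \cite{KR}, and it rests on the following result.

\begin{proposition}[\cite{FT}]\label{pro:ft}
Given a digraph with nonnegative arc costs, a root $r$ and an integer $k$, one can find in polynomial time a minimum-cost set of arcs that contains $k$ internally vertex-disjoint paths from $r$ to every other vertex, or determine that no such set exists.
\end{proposition}

\begin{lemma}\label{lem:two}
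There is a $2$-approximation algorithm for $\mrc$.
\end{lemma}
\begin{proof}
Replace each link by two opposite arcs, each with the cost of the link, and apply Proposition~\ref{pro:ft}. Buy a link if at least one of its arcs is chosen. Internally vertex-disjoint paths from $r$ to a common vertex never use two opposite arcs, so the result is feasible. Both arcs of all links of an optimal solution, together with the free arcs, form a feasible arc-set of twice the optimal cost. The bound follows.
\end{proof}

For the lower bound we use a more general gadget than the one in Section~\ref{sec:vcss}. It forces a solution to buy a path in a prescribed digraph. In a mixed graph, an \emph{in-neighbor} of a set $S$ is a vertex outside $S$ that has a free arc into $S$ or a bought link to $S$.

\subsection*{The path gadget:}
Let $Q=(X,B)$ be a digraph, possibly with parallel arcs. Let $s,t\in X$ be distinct vertices such that no arc enters $s$ and no arc leaves $t$. The gadget for $Q$ has a vertex-set $K$ that consists of
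\begin{itemize}
\item the vertices of $X\setminus\{s\}$;
\item a vertex $h_\beta$ for each arc $\beta\in B$;
\item a vertex $g_\beta$ for each arc $\beta\in B$ whose tail is not $s$.
\end{itemize}
Each arc $\beta$ is represented by a link $h_\beta o_\beta$. The vertices $o_\beta$ are distinct and lie outside $K$, and these are the only links that meet $K$.

Define a relation $\Rightarrow$ on $K$ as follows. We have $x\Rightarrow h_\beta$ if $x$ is the head of $\beta$, and $g_\beta\Rightarrow x$ if $x\ne s$ is the tail of $\beta$. Neither $t$ nor any vertex $g_\beta$ occurs on the right-hand side. Every $y\in K\setminus\{t\}$ has a \emph{mate}. The mate of $g_\beta$ is $o_\beta$, and all other mates are distinct new vertices. The gadget also has a \emph{pad} of $k-|K|$ new vertices, where we assume $k\ge2|K|$. The free arcs with head in $K$ are exactly the following:
\begin{itemize}
\item all arcs between two vertices of $K$, and all arcs from the pad to $K$;
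\item an arc from the mate of $y$ to $y$, for each $y\in K\setminus\{t\}$;
\item an arc from the mate of $y'$ to $y$, whenever $y\Rightarrow y'$.
\end{itemize}

\begin{lemma}\label{lem:path}
Suppose that the bought links represent the arc-set $B'\subseteq B$. Then every nonempty $S\subseteq K$ has at least $k$ in-neighbors if and only if $B'$ contains a directed path from $s$ to $t$.
\end{lemma}
\begin{proof}
For a nonempty $S\subseteq K$, let $S^+$ consist of $S$ and all $y'$ with $y\Rightarrow y'$ for some $y\in S$. The in-neighbors of $S$ through free arcs are the pad, the set $K\setminus S$, and the mates of the vertices of $S^+\setminus\{t\}$. Since $t\in S^+$ only if $t\in S$, their number is
\[
(k-|K|)+(|K|-|S|)+|S^+\setminus\{t\}|\ =\ k+|S^+\setminus S|-|S\cap\{t\}|.
\]
This is at least $k$ unless $t\in S$ and $S^+=S$. In that case it equals $k-1$, and we call $S$ \emph{deficient}. The vertex $o_\beta$ is an in-neighbor of $S$ through a free arc exactly when $g_\beta$ exists and lies in $S$. So the link of $\beta$ gives $S$ a new in-neighbor if and only if $h_\beta\in S$ and $S$ does not contain a vertex $g_\beta$.

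Suppose that $B'$ contains an $s,t$-path, and let $S$ be deficient. The set $Y:=S\cap X$ contains $t$ but not $s$, so some arc $\beta\in B'$ enters $Y$. Its head is in $S$, so $h_\beta\in S$. Its tail is not in $S$, so $g_\beta$ either does not exist or is not in $S$. Hence the link of $\beta$ gives $S$ a new in-neighbor.

Suppose that $B'$ contains no $s,t$-path. Then there is a set $Y\subseteq X\setminus\{s\}$ that contains $t$ and is entered by no arc of $B'$. Let
\[
S:=Y\cup\{h_\beta:\text{the head of $\beta$ is in }Y\}\cup\{g_\beta:\text{the tail of $\beta$ is in }Y\}.
\]
This set is deficient. The link of $\beta$ gives it a new in-neighbor only if $\beta$ enters $Y$. So $S$ has only $k-1$ in-neighbors.
\end{proof}

\subsection*{Description of the reduction to $\mrc$:}
Take a Label Cover instance from Proposition~\ref{pro:lc}. We define a digraph $Q_v$ for each $v\in U\cup W$. Its arcs are named by the pairs $(f,\sigma)$, where $f$ is an edge at $v$ and $\sigma\in\Sigma$.
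\begin{itemize}
\item For $u\in U$, the digraph $Q_u$ consists of $|\Sigma|$ internally disjoint $s,t$-paths. The path for $\sigma$ has one arc $(f,\sigma)$ for each edge $f$ at $u$.
\item For $w\in W$, the digraph $Q_w$ consists of $|\Gamma|$ internally disjoint chains from $s$ to $t$. The chain for $\tau$ has one step for each edge $f$ at $w$. This step is a bundle of parallel arcs, namely the arcs $(f,\sigma)$ with $\pi_f(\sigma)=\tau$. A bundle may be empty.
\end{itemize}
Build a path gadget, with vertex-set $K_v$, for each $Q_v$. For $f=uw$, the name $(f,\sigma)$ occurs once in $Q_u$ and once in $Q_w$. Join the two corresponding vertices $h_{(f,\sigma)}$ by a single link of cost one. Each end of this link serves as the vertex $o_{(f,\sigma)}$ for the gadget of the other end.

Let $P$ consist of a root $r$, all the pads, and all the mates that were created as new vertices. Add all arcs between two vertices of $P$ as free arcs. The sizes $|K_v|$ are bounded by a constant. Let $k_0:=2\max_v|K_v|$, and fix any $k\ge k_0$. Then every pad has at least $k/2$ vertices, and $|P|\ge k+1$.

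\begin{lemma}\label{lem:mixedfeas}
A set $J$ of links is feasible if and only if, for every $v\in U\cup W$, the arcs of $Q_v$ represented by $J$ contain an $s,t$-path.
\end{lemma}
\begin{proof}
Every vertex of $P\setminus\{r\}$ is reached from $r$ by $k$ internally disjoint paths inside $P$. No arc or link goes from $r$ to $V\setminus P$. After the deletion of fewer than $k$ vertices other than $r$, all remaining vertices of $P$ are still reachable from $r$. So, by Menger's theorem, $J$ is feasible if and only if every nonempty $S\subseteq V\setminus P$ has at least $k$ in-neighbors.

If $S$ meets two of the sets $K_v$, then its in-neighbors include two disjoint pads, so there are at least $k$ of them. Every other $S$ lies within one set $K_v$, and Lemma~\ref{lem:path} applies.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:mixed}}
Lemma~\ref{lem:two} gives the algorithm. For the lower bound, apply the reduction with $\eta:=\eps/2$.

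Suppose that a labeling satisfies every edge. Buy the link $(f,\sigma_u)$ for each edge $f=uw$. These links contain the path for $\sigma_u$ in each $Q_u$, and a path along the chain for $\tau_w$ in each $Q_w$. By Lemma~\ref{lem:mixedfeas}, they form a feasible solution of cost $|R|$.

Suppose that the value is at most $\eta$. If the instance of $\mrc$ is infeasible, then this can be detected in polynomial time. Otherwise, let $J$ be feasible, and fix one $s,t$-path represented by $J$ in each $Q_v$. The path in $Q_u$ determines a label $\sigma_u$, and the path in $Q_w$ determines a label $\tau_w$. Let $J_U$ and $J_W$ be the sets of links used by the paths on the two sides. Each of them contains exactly one link $(f,\sigma)$ for every $f\in R$. If $(f,\sigma)\in J_U\cap J_W$ with $f=uw$, then $\sigma=\sigma_u$ and $\pi_f(\sigma)=\tau_w$, so the labeling satisfies $f$. Therefore
\[
|J|\ \ge\ |J_U|+|J_W|-|J_U\cap J_W|\ \ge\ (2-\eta)|R|.
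\]
A $(2-\eps)$-approximation algorithm would distinguish the two cases.
\end{proofof}

\noindent\textbf{Remarks}: The free arc from $o_\beta$ to $g_\beta$ has to be directed. If it were an edge, then $g_\beta$ would become an extra neighbor of the sets in the other gadget that contain $o_\beta$, and the count in Lemma~\ref{lem:path} would fail there. In Section~\ref{sec:vcss} the other end of a link is a part with a single vertex, so its pad can be shortened to make up for the guard edges.

\section{A Reduction from Directed Steiner Forest to $(p,q)$-$\fvc$}\label{sec:fvc}

An instance of Directed Steiner Forest consists of a digraph $(W,A)$, nonnegative arc costs, and pairs $(s_1,t_1),\dots,(s_m,t_m)$ of vertices with $s_i\ne t_i$. A set $A'\subseteq A$ is feasible if it contains a directed $s_i,t_i$-path for every $i$. We may assume that there are no loops and no parallel arcs.

\begin{proposition}[\cite{DK}]\label{pro:dsf}
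For every $\eps>0$, Directed Steiner Forest has no $2^{\log^{1-\eps}n}$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$.
\end{proposition}

The following characterization restates the definition of $(p,q)$-$\fvc$.

\begin{proposition}\label{pro:fvc}
Suppose that $|V|>p+q$. An edge-set $F$ is infeasible for $(p,q)$-$\fvc$ if and only if $(V,F)-C$ is disconnected for some set $C$ of at most $p+q-1$ vertices, of which at most $p-1$ are safe.
\end{proposition}

\subsection*{Description of the reduction to $(2,q)$-$\fvc$:}
Let $q:=|W|+m(m+1)-2$. The vertex-set has two sides $V_1$ and $V_2$, and each side is a clique of free edges.
\begin{itemize}
\item For each $v\in W$, there are vertices $v'\in V_1$ and $v''\in V_2$, joined by a free edge.
\item For each $i\in[m]$, there are vertices $g_i,z_i\in V_2$, and there is a block $B_i\subseteq V_1$ of $m+1$ new vertices. The vertex $g_i$ is joined to $s_i'$ by a free edge. Every vertex of $B_i$ is joined by free edges to $z_i$, to $t_i''$, and to all $g_j$ with $j\ne i$.
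\item Each side has $q+2$ further vertices with no edges to the other side.
\item For each arc $(a,b)\in A$, there is a link $a''b'$ with the cost of the arc.
\end{itemize}
The vertices $z_1,\dots,z_m$ are safe, and all other vertices are unsafe. The idea is that a small separator must use its one safe vertex to choose a pair $(s_i,t_i)$, and must then describe a cut between $s_i$ and $t_i$.

\begin{lemma}\label{lem:fvc}
A set $A'\subseteq A$ is feasible for Directed Steiner Forest if and only if its links, together with the free edges, are feasible for $(2,q)$-$\fvc$.
\end{lemma}
\begin{proof}
Call an edge of the solution a \emph{cross edge} if it joins $V_1$ to $V_2$. Both sides are cliques with more than $q+1$ vertices. So a set $C$ with $|C|\le q+1$ disconnects the solution if and only if it contains an end-vertex of every cross edge. Call such a set \emph{bad} if it has at most one safe vertex. By Proposition~\ref{pro:fvc}, it suffices to show that a bad set exists if and only if $A'$ is infeasible.

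Let $C$ be bad. It contains $v'$ or $v''$ for each $v\in W$. If it also contained all the blocks, it would have at least $|W|+m(m+1)=q+2$ vertices. So $B_i\not\subseteq C$ for some $i$. Then $C$ contains $z_i$, $t_i''$, and every $g_j$ with $j\ne i$. For $j\ne i$ the safe vertex $z_j$ is not in $C$, and so $B_j\subseteq C$. This accounts for
\[
|W|+1+(m-1)+(m-1)(m+1)\ =\ q+1
\]
vertices of $C$. Hence $C$ contains exactly one of $v'$ and $v''$ for each $v$, and $g_i\notin C$. The edge $g_is_i'$ then forces $s_i'\in C$.

Let $Y:=\{v\in W:v''\in C\}$. We have $t_i\in Y$ and $s_i\notin Y$. If an arc $(a,b)\in A'$ entered $Y$, then neither $a''$ nor $b'$ would be in $C$, which is impossible. So $A'$ contains no $s_i,t_i$-path.

Conversely, suppose that $A'$ contains no $s_i,t_i$-path. Let $Y\subseteq W\setminus\{s_i\}$ be a set that contains $t_i$ and is entered by no arc of $A'$. Define
\[
C:=\{v'':v\in Y\}\cup\{v':v\notin Y\}\cup\{z_i\}\cup\{g_j:j\ne i\}\cup\bigcup_{j\ne i}B_j .
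\]
This set has $q+1$ vertices, and only $z_i$ is safe. It meets every free cross edge; in particular, it meets $g_is_i'$ in $s_i'$, and it contains all neighbors of $B_i$ in $V_2$. For an arc $(a,b)\in A'$ we have $a\in Y$ or $b\notin Y$, so $C$ meets the link $a''b'$. Hence $C$ is bad.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:fvc}}
For $p=2$, Lemma~\ref{lem:fvc} gives a cost-preserving correspondence between the solutions of the two problems. For $p>2$, add $p-2$ safe vertices and join each of them to all other vertices by free edges. Every disconnecting set contains all the new vertices. So, by Proposition~\ref{pro:fvc}, the feasible sets of links do not change.

The new instance has $O(p+|W|+m^2)$ vertices, and we may assume that $m\le|W|^2$. Thus the number of vertices grows only polynomially. The inapproximability follows from Proposition~\ref{pro:dsf}, applied with $\eps/2$.
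\end{proofof}

\noindent\textbf{Remarks}: The reduction needs a separator to be able to contain a safe vertex, so it does not apply to $p=1$. For $(1,q)$-$\fvc$, Theorem~\ref{thm:vcss} gives a lower bound of $1+1/e-\eps$ for every large enough constant $q$.

\end{document}
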